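\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbh}{\mathbb{H}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Wild points and the connectivity of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
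Tuffley proved that the space $\exp_nX$ of nonempty subsets of cardinality at most $n$ of a connected cell complex $X$ is $(n-2)$-connected. We show that this theorem does not extend to Peano continua: for the Menger curve, $\exp_nX$ has uncountable fundamental group for every $n\geq3$. The failure is controlled by the points at which $X$ is not locally simply connected. If a connected, locally path-connected, completely metrizable space has at most $w$ such points, where $w\geq1$, we prove that $\exp_nX$ is $(n-w-1)$-connected. For one-dimensional and planar Peano continua with exactly $w\geq2$ such points, the first non-trivial homotopy group of $\exp_nX$, $n\geq 3$, lies in degree $\max\{1,n-w\}$.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-th finite subset space $\exp_nX$, introduced by Borsuk and Ulam \cite{BU}, consists of the nonempty subsets of $X$ with at most $n$ elements and is topologized as a quotient of $X^n$. These spaces are also known as symmetric products or truncated Ran spaces. Bott \cite{Bott} showed that $\exp_3S^1$ is the $3$-sphere. Tuffley \cite{Tcells} proved that $\exp_nX$ is $(n-2)$-connected for every connected cell complex $X$, and $(n-1)$-connected if $X$ is simply connected. His conjecture that $\exp_nX$ is $(n+m-2)$-connected for an $m$-connected complex has since been confirmed; see \cite{FT,KS,MS}.

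Much less is known without a cell structure. Handel \cite{Handel} proved that $\exp_nX\to\exp_{2n+1}X$ is trivial on homotopy groups for every path-connected Hausdorff space, but this does not give the vanishing of any homotopy group of $\exp_nX$ itself. Lazovskis \cite{Laz} recently treated the simple connectivity of $\exp_nX$, $n\geq3$, for locally contractible spaces, using local contractibility to deal with loops whose cardinality changes infinitely often. These results leave open whether Tuffley's theorem holds in the generality of Handel's, or even for Peano continua. To our knowledge, this was undecided already for the fundamental group.

In this paper, we show that the answer is negative and identify the correction that is needed. Call a point \textit{wild} if $X$ is not locally simply connected there. We prove that if $X$ is connected, locally path-connected, and completely metrizable with at most $w$ wild points, $w\geq1$, then $\exp_nX$ is $(n-w-1)$-connected (Theorem \ref{main}). When there are no wild points, both of Tuffley's bounds hold. Nothing is assumed about higher local homotopy groups, so this applies to spaces with anomalous singular homology such as those of Barratt and Milnor \cite{BM}. The loss of one degree for each additional wild point really occurs. If $X$ is a one-dimensional or planar Peano continuum with exactly $w\geq2$ wild points and $n\geq 3$, then the first non-trivial homotopy group of $\exp_nX$ lies in degree $\max\{1,n-w\}$ and is uncountable (Theorem \ref{exact}).

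To prove the lower bound, we write a sphere as a finite sum of smaller spheres, repeat this inside each summand, and assemble the infinitely many homotopies into one. This requires control of the size of every homotopy, as in the infinite concatenations of Eda and Kawamura \cite{EK} and the infinite shuffle of Brazas and Gillespie \cite{BG}. The difficulty is that $\exp_nX$ is not locally highly connected: near an $n$-point set it looks like $X^n$. We therefore apply the process only to those classes in which every cluster of points takes part. For the upper bound, we use loops in which one spare point is emitted from $w$ wild points in turn, infinitely often. Such a loop behaves like the essential loop in the Griffiths twin cone \cite{Griffiths}.

We have organized the paper in the following way. Section \ref{prelim} introduces spaces of several clusters and a criterion for filling spheres. Section \ref{pione} treats fundamental groups; there we also show that $\exp_nX\to\exp_{n+1}X$, $n\geq2$, is trivial on $\pi_1$ regardless of the number of wild points (Theorem \ref{dies}). Section \ref{higher} contains the proof of the lower bound. In Section \ref{sharp}, we prove that it is attained and give examples.

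\section{Preliminaries and Notation}\label{prelim}

Apart from auxiliary cell complexes, all spaces are metrizable. Homology is singular with integer coefficients. If $X$ is a metric space, the topology of $\exp_nX$ is induced by the Hausdorff metric, which is complete when $X$ is. Homotopic maps of spaces induce homotopic maps of finite subset spaces. For a cover $\mathscr U$, we write $\St(A,\mathscr U)$ for the union of the members meeting $A$.

For a simplicial set $K$, we form $\exp_nK$ degreewise. Its realization is $\exp_n|K|$ when $K$ is finite, and by passage to the limit it has the homology of $\exp_n|K|$ in general; see \cite{Tcells}.

\begin{theorem}[Tuffley \cite{Tcells}]\label{tuffley}
If $K$ is a connected cell complex, then $\exp_nK$ is $(n-2)$-connected. If $K$ is simply connected, then $\exp_nK$ is $(n-1)$-connected.
\end{theorem}

For a finite family of spaces $\bU=(U_1,\dots,U_r)$, put
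\[E_n(\bU)=\Big\{(S_1,\dots,S_r)\ \Big|\ \emptyset\neq S_j\subseteq U_j,\ \sum_j|S_j|\leq n\Big\}\subseteq\prod_j\exp_nU_j.\]
We regard its elements as subsets of $\coprod_jU_j$. For the empty family, $E_n$ is a point if $n\geq0$ and is empty otherwise. If the $U_j$ are path-connected and $n\geq r$, then $E_n(\bU)$ is path-connected.

A \textit{map of families} $\bV\to\bU$ consists of a surjection $\nu$ of index sets and maps $V_i\to U_{\nu(i)}$. It induces a map $E_n(\bV)\to E_n(\bU)$. It is \textit{small} with respect to an open cover of $\coprod_jU_j$ if each $V_i$ maps into a member of the cover. When the $V_i$ are pairwise disjoint path-connected open subsets of $\coprod_j U_j$, we call $E_n(\bV)$ a \textit{basic open set}. These sets form a basis if the $U_j$ are locally path-connected.

We also need a version with parameters. For a completely metrizable space $P$ and a closed subset $B$, put
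\[E_n(P,B;\bU)=\big(B\times E_n(\bU)\big)\cup\big(P\times E_{n-1}(\bU)\big).\]
This is $E_n(\bU)$ when $P=B$ is a point. If $\bU$ is split into families $\bU'$ and $\bU''$ with $r'$ and $r''$ members, then
\begin{equation}\label{split}
E_{r+1}(\bU)=E_{r''+1}\big(E_{r'+1}(\bU'),E_{r'}(\bU');\bU''\big).
\end{equation}

\begin{remark}\label{size}
Give $P$ and the $U_j$ complete metrics. Then $E_n(P,B;\bU)$ is complete in the maximum metric, being closed in $P\times\prod_j\exp_nU_j$. Consider maps $(P',B')\to(P,B)$ and $\bV\to\bU$. If the images of $P'$ and of all $V_i$ have diameter at most $\epsilon$, then so does the image of $E_n(P',B';\bV)$, because every configuration meets every $V_i$.
\end{remark}

\begin{definition}
A point $x\in X$ is \textit{wild} if it has a neighborhood $U$ such that every smaller neighborhood contains a loop that is essential in $U$. A \textit{piece} is a nonempty, connected, locally path-connected, completely metrizable space with a finite set of \textit{marked points} that includes all wild points. A piece without marked points is called \textit{unmarked} and is required to be simply connected.
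\end{definition}

For a family $\bU$ of $r$ pieces, let $w(\bU)$ be the total number of marked points and $u(\bU)$ the number of unmarked pieces. Then $r\leq w(\bU)+u(\bU)$, with equality if each piece has at most one marked point.

Suppose $N$ is a connected open subset of a piece and contains no marked point. Then $N$ has a universal cover, and this cover is an unmarked piece. Indeed, it is metrized by the infimum of the diameters of the projections of paths joining two points, and a metrizable space that is locally completely metrizable is completely metrizable.

\begin{definition}
Let $\bU$ be a family of pieces and $S\in E_n(\bU)$. For each $x\in S$, choose a connected open neighborhood $N_x$ that contains no marked point other than possibly $x$. Let $V_x$ be $N_x$, marked at $x$, if $x$ is marked, and the universal cover of $N_x$ otherwise. We call $\bV=(V_x)_{x\in S}\to\bU$ a \textit{local model} at $S$.
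\end{definition}

Local models can be chosen arbitrarily small. Since $V_x\to N_x$ has a section near $x$, the inclusion of some basic neighborhood of $S$ factors through $E_n(\bV)$.

\begin{lemma}[Infinite Filling]\label{fill}
Let $Z$ be a complete metric space, $k\geq1$, and $\mathscr S$ a class of diagrams $S^k\xrightarrow{f}Y\xrightarrow{\phi}Z$ with $Y$ path-connected. Suppose that for every $(f,\phi)\in\mathscr S$ and $\epsilon>0$ there are finitely many diagrams $S^k\xrightarrow{f_i}Y_i\xrightarrow{\psi_i}Y$ such that
\begin{enumerate}
\item $(f_i,\phi\psi_i)\in\mathscr S$ and $\diam\phi\psi_i(Y_i)\leq\epsilon$,
\item $[f]\in\pi_k(Y)$ is a product of path-conjugates of the classes $[\psi_if_i]$.
\end{enumerate}
Then $\phi f$ is null-homotopic for every $(f,\phi)\in\mathscr S$.
\end{lemma}

\begin{proof}
By (2), there are disjoint closed round balls $B_i$ in the interior of the $(k+1)$-ball and a map from the complement of their interiors to $Y$ that equals $f$ on the outer boundary and $\psi_if_i$ on $\partial B_i$. Compose this map with $\phi$. Repeat the construction in each $B_i$ with the diagram $(f_i,\phi\psi_i)$, and continue, using $\epsilon=2^{-m}$ at stage $m$.

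Each ball $B$ of stage $m$ comes with a diagram $(f_B,\phi_B)$. Let $Z_B$ be the closure of the image of $\phi_B$. Then $\diam Z_B\leq2^{-m}$, and $Z_{B'}\subseteq Z_B$ when $B'\subseteq B$. Our map is defined and continuous near every point that lies in only finitely many balls. A point lying in infinitely many balls $B$ is sent to the unique point of the intersection of the corresponding sets $Z_B$. Each of these balls is a neighborhood of the point and is mapped into $Z_B$. Hence we obtain a continuous extension of $\phi f$.
\end{proof}

\section{Fundamental groups of finite subset spaces}\label{pione}

\subsection{Small loops and loops in graphs}

\begin{lemma}\label{generators}
Let $\bU$ be a family of $r$ connected, locally path-connected spaces, and cover $E_n(\bU)$ by basic open sets.
\begin{enumerate}
\item Every loop in $E_n(\bU)$ is homotopic to a product of path-conjugates of loops in members of the cover and of a \emph{graph loop}, that is, the image of a loop in $E_n(\Gamma_1,\dots,\Gamma_r)$ under maps $\Gamma_j\to U_j$ from finite connected graphs.
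\item A graph loop is null-homotopic if all $U_j$ are simply connected, or if $n\geq r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subdivide the loop so that each subpath lies in a member $E_n(\bV)$ of the cover. Replace the subpath by the following path in $E_n(\bV)$. In each $V_i$, move the points of the initial configuration along paths to one point, and then spread that point along paths to the points of the final configuration. These replacements alter the loop by path-conjugates of loops in members of the cover. The finitely many paths used are the edges of graphs $\Gamma_j\to U_j$, which we make connected by adding edges. The new loop lifts to $E_n(\Gamma_1,\dots,\Gamma_r)$.

(2) In the first case, the maps $\Gamma_j\to U_j$ are null-homotopic. In the second, we may assume that each $\Gamma_j$ has one vertex. As in \cite{Tgraphs}, the space $E_n(\Gamma_1,\dots,\Gamma_r)$ has a cell structure in which a cell records which vertices are occupied and how many points lie in each open edge. Its dimension is the number of points in open edges. There is one $0$-cell. Every $1$-cell lies in a copy of $\exp_3\Gamma_j$, obtained by placing the other clusters at the vertices. These copies are simply connected by Theorem \ref{tuffley}.
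\end{proof}

\subsection{Simple connectivity}

\begin{lemma}\label{unmarked}
If $\bU$ is a family of $r\leq n$ unmarked pieces, then $E_n(\bU)$ is simply connected and has no wild points.
\end{lemma}

\begin{proof}
Let $\mathscr S$ consist of all diagrams $S^1\to E_n(\bV)\to E_n(\bU)$, where $\bV\to\bU$ is a map of families of unmarked pieces. By Lemma \ref{generators}, a loop in $E_n(\bV)$ is a product of path-conjugates of loops coming from arbitrarily small local models. These models are again unmarked. Remark \ref{size} and Lemma \ref{fill} show that $E_n(\bU)$ is simply connected. Applying this conclusion to small local models proves the second assertion.
\end{proof}

The next proof deforms a loop on countably many intervals at once, a technique used for James reduced products in \cite[Section 5.2]{BG}.

\begin{lemma}\label{parameter}
If $\bU$ is a family of $r$ unmarked pieces and $x\in\prod_jU_j=E_r(\bU)$, then every loop in $E_{r+1}(P,B;\bU)$ is freely homotopic to a loop in $P\times\{x\}$. In particular, $E_{r+1}(P,B;\bU)$ is simply connected if $P$ is contractible.
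\end{lemma}

\begin{proof}
Every point can be joined to $P\times\{x\}$ by a path, so consider a loop $(p(t),S(t))$ based there. Let $(a_i,b_i)$ be the components of the open set where $|S(t)|=r+1$. Then $p([a_i,b_i])\subseteq B$. By Lemma \ref{unmarked}, each $S|_{[a_i,b_i]}$ is path-homotopic in $E_{r+1}(\bU)$ to a path in $E_r(\bU)$.

If there are infinitely many intervals, the diameters of the sets $S([a_i,b_i])$ tend to zero, and the endpoints of these paths lie in a compact subset of $E_r(\bU)$. Since $E_r(\bU)$ is locally path-connected and $E_{r+1}(\bU)$ has no wild points, we can choose the homotopies with diameters tending to zero. Performing them simultaneously, with $p$ unchanged, is then a continuous deformation into $P\times\prod_jU_j$. Finally, $\prod_jU_j$ is simply connected.
\end{proof}

\begin{proposition}\label{simply}
If $\bU$ is a family of pieces and $n\geq w(\bU)+u(\bU)+2$, then $E_n(\bU)$ is simply connected.
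\end{proposition}

\begin{proof}
We apply Lemma \ref{fill} to all diagrams $S^1\to E_n(\bV)\to E_n(\bU)$ in which $\bV\to\bU$ is a map of families of pieces and $n\geq w(\bV)+u(\bV)+2$. Graph loops in $E_n(\bV)$ are trivial. By Lemma \ref{generators}, it remains to consider a loop coming from a small local model $\bV'\to\bV$ at a configuration $S$. If $n\geq|S|+2$, then $\bV'$ belongs to our class.

Otherwise, the loop can be deformed in $E_n(\bV')$ so that it has a single stationary point in each unmarked member of $\bV'$. This is clear when $n=|S|$, and follows from \eqref{split} and Lemma \ref{parameter} when $n=|S|+1$. Now deform its image in $E_n(\bV)$ by sliding the stationary points. If $V_j$ contains a marked point belonging to $S$, slide all stationary points of $V_j$ to one such point. If not, slide them to any common point.

The resulting loop comes from $E_n(\bV'')$, where $\bV''$ consists of the marked members of $\bV'$ and one unmarked one-point piece for each $V_j$ of the second kind. The map $\bV''\to\bV$ is small, and $w(\bV'')+u(\bV'')\leq w(\bV)+u(\bV)$. Thus the hypotheses of Lemma \ref{fill} hold.
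\end{proof}

The same method gives a statement with no restriction on wild points.

\begin{theorem}\label{dies}
If $X$ is connected, locally path-connected, and completely metrizable, then $\pi_1(\exp_nX)\to\pi_1(\exp_{n+1}X)$ is trivial for all $n\geq2$.
\end{theorem}

\begin{proof}
Use the diagrams $S^1\xrightarrow{f}E_{n+1}(\bV)\to\exp_{n+1}X$, where $\bV\to(X)$ is a map from a family of fewer than $n$ connected, locally path-connected spaces and $f$ has image in $E_n(\bV)$. Decompose $f$ in $E_n(\bV)$ by Lemma \ref{generators}. The graph loop is trivial in $E_{n+1}(\bV)$. A loop in a small basic set $E_n(\bV')$ belongs to our class unless $\bV'$ has $n$ members. In that case, $E_n(\bV')=\prod_iV_i'$, and the loop is a product of loops in which only one point moves. Two members of $\bV'$ lie in the same $V_j$. For each factor, one of these two carries a stationary point, which we slide into the other. This leaves $n-1$ small members, and Lemma \ref{fill} applies.
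\end{proof}

\section{Higher connectivity}\label{higher}

The goal of this section is the following theorem.

\begin{theorem}\label{main}
Let $X$ be connected, locally path-connected, and completely metrizable.
\begin{enumerate}
\item If $w\geq1$ and $X$ has at most $w$ wild points, then $\exp_nX$ is $(n-w-1)$-connected.
\item If $X$ is simply connected and has no wild points, then $\exp_nX$ is $(n-1)$-connected.
\end{enumerate}
\end{theorem}

\subsection{Cross effects and the Hurewicz map}

An abelian group $G$ with commuting idempotents $\rho_1,\dots,\rho_r$ splits as $\bigoplus_{I\subseteq[r]}G_I$, where $[r]=\{1,\dots,r\}$. On $G_I$, the map $\rho_j$ is zero for $j\in I$ and is the identity for $j\notin I$. We say that $G_I$ has \textit{type} $I$.

A \textit{system} is a triple $\cD=(P,B;\bU)$, where $(P,B)$ is as in Section \ref{prelim} and $\bU$ is a family of $r$ pieces. A constant self-map of $U_j$ induces an idempotent self-map $\rho_j$ of $E_n(\cD)$. These maps commute, and their homotopy classes do not depend on the chosen constants. Define the \textit{cross effect}
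\[T^n_q(\cD)=H_q(E_n(\cD))_{[r]}.\]
Let $\bU_I=(U_j)_{j\in I}$. The image of $\prod_{j\notin I}\rho_j$ is a copy of $E_{n-r+|I|}(P,B;\bU_I)$, so
\begin{equation}\label{types}
H_q(E_n(\cD))_I\cong T_q^{\,n-r+|I|}(P,B;\bU_I).
\end{equation}
A map of systems is a map of pairs together with a map of families. If $\psi$ is the induced map and the $i$-th piece maps to the $j$-th, then
\begin{equation}\label{absorb}
\rho_j\psi=\rho_j\psi\rho_i.
\end{equation}
Hence $\psi$ preserves the property of being killed by all the idempotents, in homology and in homotopy.

The next lemma is a relative of the higher Blakers--Massey theorems \cite{Goodwillie}. We give a direct proof.

\begin{lemma}\label{hurewicz}
Let $Z$ be a simply connected space with commuting idempotent based self-maps $\rho_1,\dots,\rho_r$. Let $d$ be an integer-valued function on the nonempty subsets of $[r]$ with $d(I\cup J)<d(I)+d(J)$. Let $k\geq2$, and suppose $H_q(Z)_I=0$ whenever $I\neq\emptyset$ and $q<\min\{k,d(I)\}$. Then the Hurewicz map $\pi_k(Z)_I\to H_k(Z)_I$ is an isomorphism whenever $k<d(I)$.
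\end{lemma}

\begin{proof}
By induction on $k$, we have $\pi_m(Z)_J=0$ for $J\neq\emptyset$ and $m<\min\{k,d(J)\}$. Let $Y$ be the functorial $(k-1)$-st Postnikov section of $Z$. There is a natural exact sequence
\[H_{k+1}(Y)\to\pi_k(Z)\to H_k(Z)\to H_k(Y)\to0.\]
The fibers of the Postnikov tower of $Y$ are products of the spaces $K(\pi_m(Z)_J,m)$ with $m<k$. The reduced homology of such a factor has type $J$ and begins in degree $m$, while its $H_0$ has type $\emptyset$. Tensor and torsion products of groups of types $J$ and $J'$ have type $J\cup J'$.

Suppose $k<d(I)$ and $H_q(Y)_I\neq0$. The K\"unneth theorem and the Serre spectral sequences give nonempty sets $J_1,\dots,J_l$ with union $I$ and integers $m_i<k$ such that $\pi_{m_i}(Z)_{J_i}\neq0$ and $q\geq\sum_im_i$. Then $m_i\geq d(J_i)$, and $l\geq2$ because $d(I)>k$. Therefore $q>d(I)\geq k+1$. The two homology groups of $Y$ in the exact sequence thus have no summand of type $I$.
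\end{proof}

\subsection{Resolving a piece by small pieces}

The nerve of an open cover of $X$ is the simplicial set $K$ whose $p$-simplices $\sigma$ are the $(p+1)$-tuples of members with nonempty intersection $N_\sigma$. The spaces $N_p=\coprod_{\sigma\in K_p}N_\sigma$ form a simplicial space $N_\bullet$ over $X$, as in \cite{Segal}.

\begin{lemma}\label{descent}
Fix $n,P,B,U_2,\dots,U_r$ and put $Z(Y)=E_n(P,B;Y,U_2,\dots,U_r)$. For every open cover of $X$, the map $\Tot C_*(Z(N_\bullet))\to C_*(Z(X))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Consider the open sets $G\subseteq X$ over which $N_0\to X$ has a section. Every finite subset of $X$ lies in one, so the open sets $Z(G)$ cover $Z(X)$. This cover is closed under finite intersections. The preimage of $Z(G)$ in $Z(N_\bullet)$ is $Z(N_\bullet|_G)$. A section gives $N_\bullet|_G\to G$ an extra degeneracy, which is preserved by the functor $Z$. Thus the assertion holds over each $Z(G)$. It follows over finite unions by Mayer--Vietoris sequences, and over $Z(X)$ because chains have compact support.
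\end{proof}

\begin{lemma}\label{resolution}
Let $X$ be a piece and $\mathscr U$ an open cover of $X$. There are an open cover with nerve $K$ and a factorization $N_\bullet\to V_\bullet\to X$ through a simplicial space over $K$, with $V_p=\coprod_{\sigma\in K_p}V_\sigma$, such that
\begin{enumerate}
\item each $V_\sigma$ is a piece with at most one marked point and maps into a member of $\mathscr U$,
\item each $V_p$ has as many marked points as $X$,
\item $K$ is connected, and is simply connected if $X$ is unmarked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of marked points. Choose disjoint connected open neighborhoods $M_x$ of the points $x\in W$ and a cover $\mathscr H$ of $X\setminus W$ by connected open subsets of $X\setminus W$ so that $\mathscr H\cup\{M_x\}$ star-refines $\mathscr U$. Since $X\setminus W$ is paracompact and has no wild points, it has a cover $\mathscr G$ by connected open subsets such that each $\St(G,\mathscr G)$, $G\in\mathscr G$, lies in a member of $\mathscr H$ in which all of its loops contract.

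We use the cover $\mathscr G\cup\{M_x\}$. Its members are path-connected, so every edge loop in $K$ can be traced by a loop in $X$. The canonical map $X\to|K|$ is therefore surjective on $\pi_1$, and (3) follows.

For $\sigma=(M_x,\dots,M_x)$, let $V_\sigma=M_x\cup\St(M_x,\mathscr H)$, marked at $x$. Any other $\sigma$ has a vertex in $\mathscr G$. In that case, $\St(N_\sigma,\mathscr G)$ is connected, and its loops contract in the connected open set $\St(N_\sigma,\mathscr H)\subseteq X\setminus W$. Let $V_\sigma$ be the universal cover of the latter set. Choose a lift of $\St(N_\sigma,\mathscr G)$ to $V_\sigma$; its restriction defines $N_\sigma\to V_\sigma$.

For a simplicial operator $\theta$, we have $N_\sigma\subseteq N_{\theta\sigma}$. There is a unique map $V_\sigma\to V_{\theta\sigma}$ over $X$ compatible with the chosen lifts. Uniqueness gives the simplicial identities, and (1) and (2) hold by construction.
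\end{proof}

A \textit{coefficient system} $\Theta$ on $K$ will mean a functorial assignment of an abelian group $\Theta(I)$ to each nonempty finite set $I\subseteq K_p$ and of a homomorphism $\Theta(I)\to\Theta(\theta I)$ to each simplicial operator $\theta$. Define a simplicial abelian group $G_j(\Theta)$ by
\[G_j(\Theta)_p=\bigoplus_{I,J}\Theta(I),\qquad I\neq\emptyset,\quad J\subseteq K_p\setminus I,\quad|J|=j.\]
The operator $\theta$ sends the summand $(I,J)$ to the summand $(\theta I,\theta J)$ if $|\theta J\setminus\theta I|=j$, and to zero otherwise.

\begin{lemma}\label{tame}
If $K$ is connected, then $H_p(G_j(\Theta))=0$ for $p<j$.
\end{lemma}

\begin{proof}
Assume $j\geq1$. The functor $G_j$ is exact and preserves direct sums. Every coefficient system has a resolution by sums of systems that are free on one generator. We may therefore assume that $\Theta(I)$ is free on $\{\theta\mid\theta I_0=I\}$ for a fixed nonempty finite set $I_0\subseteq K_m$. By taking direct limits, we may also assume that $K$ is finite.

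For $t\in\Delta^m$, let $I_0(t)\subseteq|K|$ be the set of images of $t$ under the simplices in $I_0$. Then $G_j(\Theta)$ computes the homology of $\Delta^m\times\exp_j|K|$ relative to the subcomplex of pairs $(t,J)$ with $|J|<j$ or $J\cap I_0(t)\neq\emptyset$. It suffices to show that the complement of this subcomplex has no compactly supported cohomology below degree $j$ over any field. Its fiber over $t\in\Delta^m$ is the unordered configuration space $\Conf_j(|K|\setminus I_0(t))$. By the Leray spectral sequence with compact supports, it suffices to prove the same vanishing for each fiber.

Put $L=|K|/I_0(t)$, with basepoint $*$. The one-point compactification of the fiber is
\[\exp_jL\big/\{J\mid |J|<j\text{ or }*\in J\},\]
which is a based homotopy functor of $L$. We may thus replace $L$ by a finite complex whose only vertex is $*$. Then $\Conf_j(L\setminus *)$ is stratified by products $\prod_e\Conf_{j_e}(\bbr^{d_e})$ with $\sum_ej_e=j$ and $d_e\geq1$. The Fox--Neuwirth decomposition \cite{GS} stratifies $\Conf_l(\bbr^d)$ by open cells of dimension at least $l$. Hence all strata are open cells of dimension at least $j$, and the vanishing follows.
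\end{proof}

\subsection{The vanishing of cross effects}

A system $\cD=(P,B;\bU)$ with $r\geq1$ pieces is \textit{$n$-admissible} if either
\begin{enumerate}
\item[(i)] $P=B$ is a point, or
\item[(ii)] $w(\bU)=0$ and $n\leq r+1$.
\end{enumerate}

\begin{proposition}\label{vanishing}
If $\cD$ is $n$-admissible, then $T^n_q(\cD)=0$ for $q<n-w(\bU)$.
\end{proposition}

The assertion is trivial for $n\leq0$. Suppose that it fails. For the next two lemmas, fix the least $n$ for which it fails and the least degree $k$ of a failure for this $n$. Call a system \textit{critical} if it is $n$-admissible, $k<n-w(\bU)$, and $T^n_k(\cD)\neq0$. Call it \textit{simple} if $P$ is contractible and each piece has at most one marked point.

\begin{lemma}\label{spherical}
If $\cD$ is simple and critical, then $E_n(\cD)$ is simply connected, $k\geq2$, and the Hurewicz map $\pi_k(E_n(\cD))_{[r]}\to T^n_k(\cD)$ is an isomorphism.
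\end{lemma}

\begin{proof}
Write $w=w(\bU)$, $u=u(\bU)$, and $s=n-r$, so that $r=w+u$ and $k<s+u$. Note that $k\geq1$, since $\rho_1$ is the identity on $H_0$. If $s<0$, then $E_n(\cD)$ is empty. If $s=0$, it equals $B\times\prod_jU_j$, whose cross effect vanishes below degree $r=n$ by the K\"unneth theorem. Hence $s\geq1$.

Suppose $s=1$ and $w\geq1$. Then $\cD$ is of kind (i) and $1\leq k\leq u$. Apply \eqref{split} with $\bU''$ the unmarked pieces. This exhibits $T^n_k(\cD)$ as a subgroup of $T^{u+1}_k(\cD'')$ for a $(u+1)$-admissible system $\cD''$ of kind (ii). That group is zero because $k<u+1<n$, a contradiction.

Thus $w=0$ or $s\geq2$. It follows that $E_n(\cD)$ is simply connected, by Lemma \ref{unmarked} or Proposition \ref{simply} in case (i) and by Lemma \ref{parameter} in case (ii). In particular, $k\geq2$.

Put $d(I)=s+u(\bU_I)$. Since $s\geq1$, we have $d(I\cup J)<d(I)+d(J)$. For a proper nonempty subset $I$, the system $(P,B;\bU_I)$ is $(s+|I|)$-admissible. By \eqref{types} and the minimality of $n$, we have $H_q(E_n(\cD))_I=0$ for $q<s+|I|-w(\bU_I)=d(I)$. For $I=[r]$, the group vanishes for $q<k$ by the minimality of $k$. As $k<d([r])$, Lemma \ref{hurewicz} applies.
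\end{proof}

\begin{lemma}\label{smallclasses}
Let $\cD$ be critical, and let open covers of $P$ and $\coprod_jU_j$ be given. Then $T^n_k(\cD)$ is generated by images of groups $T^n_k(\cD')$, where $\cD'$ is simple and critical and $\cD'\to\cD$ is small with respect to both covers.
\end{lemma}

\begin{proof}
Write $w=w(\bU)$ and let $w_1$ be the number of marked points of $U_1$. We first replace $U_1$ by small pieces. Take $K$ and $N_\bullet\to V_\bullet\to U_1$ from Lemma \ref{resolution} and $Z$ from Lemma \ref{descent}. For nonempty $Y$, let $F(Y)$ be the summand of $C_*(Z(Y))$ killed by $\rho_2,\dots,\rho_r$, and let $\widetilde F(Y)$ be the kernel of the split surjection $F(Y)\to F(*)$. Then $H_k\widetilde F(U_1)=T^n_k(\cD)$. Lemma \ref{descent} passes to $F$ and $\widetilde F$, so
\[H_k\big(\Tot\widetilde F(V_\bullet)\big)\to T^n_k(\cD)\]
is surjective. We examine the spectral sequence with $E^1_{p,q}=H_q\widetilde F(V_p)$.

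For finite $I\subseteq K_p$, put $\Theta^m_q(I)=T^m_q(P,B;(V_\sigma)_{\sigma\in I},U_2,\dots,U_r)$. Sorting configurations by the pieces they meet and applying \eqref{types} gives
\[H_qF(V_p)=\bigoplus_{I,J}\Theta_q^{\,n-|J|}(I).\]
Here $I$ and $J$ are disjoint finite subsets of $K_p$, not both empty. A class in the summand $(I,J)$ has one stationary point in each piece indexed by $J$.

A simplicial operator $\theta$ sends this summand into $(\theta I,\theta J\setminus\theta I)$. Indeed, \eqref{absorb} shows that the image is killed by $\rho_\tau$ for $\tau\in\theta I$. For $\tau\in\theta J\setminus\theta I$, the stationary points in $V_\tau$ can be slid together, so $\rho_\tau$ fixes the image. If $|\theta J\setminus\theta I|=|J|$, the homomorphism between the summands is the one induced by $(V_\sigma)_{\sigma\in I}\to(V_\tau)_{\tau\in\theta I}$.

The map to $H_qF(*)=\Theta^{n-1}_q(\emptyset)$ kills the summands with $I\neq\emptyset$ and is the identity on each summand with $I=\emptyset$ and $|J|=1$. Thus $E^1_{\bullet,q}=M'_q\oplus M''_q$, where $M'_q$ collects the summands with $I\neq\emptyset$ and $M''_q$ is the kernel on the remaining summands. Filter both by $|J|\leq j$, and fix $p+q=k$.

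The graded parts of $M'_q$ are the groups $G_j(\Theta^{n-j}_q)$. The systems occurring here are $(n-j)$-admissible and have at most $w$ marked points. Let $j\geq1$. If $p<j$, then $H_p(G_j(\Theta^{n-j}_q))=0$ by Lemma \ref{tame}. If $p\geq j$, then $q<n-j-w$, and the coefficients vanish by the minimality of $n$. For $j=0$ and $p\geq1$, they vanish by the minimality of $k$. Only $j=p=0$ can contribute.

The graded parts of $M''_q$ are $\Theta^{n-j}_q(\emptyset)\otimes A_j$ for $1\leq j\leq n$, where
\[A_1=\ker(\bbz K\to\bbz),\qquad A_j=\bbz[\exp_jK]/\bbz[\exp_{j-1}K]\quad(j\geq2).\]
Put $\delta=\min\{w_1,1\}$. Theorem \ref{tuffley} gives $H_i(A_j)=0$ for $i<j-\delta$. We claim that $H_p(M''_q)=0$.
\begin{itemize}
\item Suppose $r\geq2$. If $p\geq j-\delta$, then $q<n-j-(w-w_1)$. The system $(P,B;U_2,\dots,U_r)$ is $(n-j)$-admissible, so $\Theta^{n-j}_q(\emptyset)=0$.
\item Suppose $r=1$ and $\cD$ is of kind (i). Then $M''_q=0$ for $q>0$, and $M''_0$ computes the reduced homology of $\exp_nK$. This vanishes below degree $n-\delta>k$.
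\item Suppose $r=1$ and $\cD$ is of kind (ii). Then $k<n\leq2$ and $K$ is simply connected, so neither $A_1$ nor $A_2$ has homology in degrees at most $k$.
\end{itemize}

Consequently, $T^n_k(\cD)$ is generated by the images of the groups $\Theta^n_k(I)$ with $\emptyset\neq I\subseteq K_0$. Each nonzero one is the cross effect of a critical system in which $U_1$ has been replaced by small pieces with at most one marked point each. Repeating this for $U_2,\dots,U_r$ proves the lemma in case (i).

In case (ii), it remains to replace $P$. Let $\{P_\alpha\}$ be the given cover. The maps $\rho_j$ act on the Mayer--Vietoris spectral sequence of the induced cover of $E_n(\cD)$. By the minimality of $k$, the summand of type $[r]$ vanishes in all rows below $k$. Hence $T^n_k(\cD)$ is generated by the images of the groups $T^n_k(P_\alpha,B\cap P_\alpha;\bU)$.

For $z\in P_\alpha$, let $P'$ be the space of paths in $P_\alpha$ starting at $z$, and let $B'$ consist of those ending in $B$. Then $P'$ is contractible and completely metrizable, and $E_n(P',B';\bU)$ is the homotopy fiber over $z$ of $E_n(P_\alpha,B\cap P_\alpha;\bU)\to P_\alpha$. The maps $\rho_j$ act on the Serre spectral sequence, and again the rows below $k$ have no summand of type $[r]$. As $z$ varies, the groups $T^n_k(P',B';\bU)$ therefore generate $T^n_k(P_\alpha,B\cap P_\alpha;\bU)$.
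\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
By Lemma \ref{smallclasses}, there is a simple critical system $\cD_0$. Let $\mathscr S$ consist of the diagrams $S^k\xrightarrow{f}E_n(\cD)\to E_n(\cD_0)$ in which $\cD\to\cD_0$ is a map of simple critical systems and $[f]$ is killed by every $\rho_j$. These spaces are simply connected, so basepoints play no role.

Fix such a diagram and $\epsilon>0$. By Lemmas \ref{spherical} and \ref{smallclasses} and Remark \ref{size}, the Hurewicz image of $[f]$ equals that of a finite sum $\sum_i[\psi_if_i]$. Here $\psi_i$ is induced by a map $\cD_i\to\cD$, each $f_i$ defines a member of $\mathscr S$, and the image of $E_n(\cD_i)$ in $E_n(\cD_0)$ has diameter at most $\epsilon$. By \eqref{absorb}, the sum is killed by every $\rho_j$. The injectivity in Lemma \ref{spherical} gives $[f]=\sum_i[\psi_if_i]$.

Lemma \ref{fill} now applies. Taking the identity map of $\cD_0$, we find that the summand of $\pi_k(E_n(\cD_0))$ killed by all $\rho_j$ is zero. Thus $T^n_k(\cD_0)=0$, a contradiction.
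\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), mark a nonempty set of at most $w$ points containing the wild points. For (2), mark no points and put $w=0$. In either case $X$ is a piece. For the system of kind (i) with the single piece $X$, the cross effect is $\widetilde H_q(\exp_nX)$. It vanishes for $q<n-w$ by Proposition \ref{vanishing}. If $n-w\geq2$, then $\exp_nX$ is simply connected by Proposition \ref{simply} or Lemma \ref{unmarked}. The Hurewicz theorem completes the proof.
\end{proof}

\section{Sharpness of the bound}\label{sharp}

\subsection{Wild points detected by maps to the circle}

\begin{definition}
A point $x\in X$ is \textit{detectable} if for every neighborhood $U$ of $x$ there are a closed subset $D$ of $X$ contained in $U$, a map $h:X\to S^1$ equal to $1$ outside $D$, and a loop $\alpha$ in $U$ based at $x$ such that $h\alpha$ has odd degree.
\end{definition}

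One can always arrange that $x\notin D$. To do so, multiply $h$ by $e^{-i\lambda}$, where $\lambda$ is a real function supported close to $x$ that agrees with an argument of $h$ near $x$.

\begin{lemma}\label{detect}
Every wild point of a one-dimensional or planar Peano continuum $X$ is detectable.
\end{lemma}

\begin{proof}
Let $x$ be wild. It suffices to consider path-connected open neighborhoods $U$ so small that every neighborhood of $x$ in $U$ contains a loop essential in $U$. We may then disregard the basepoint of $\alpha$.

Suppose $\dim X=1$. The image of a loop essential in $U$ is not a dendrite, so it contains a simple closed curve $C$. Choose an open set $N$ with $C\subseteq N\subseteq\overline N\subseteq U$. Let $h$ be a homeomorphism onto $S^1$ on $C$ and the constant $1$ on $X\setminus N$. Since $\dim X=1$, this map extends over $X$.

Suppose $X\subseteq\mathbb C$. We use two classical facts \cite{Borsuk,Kuratowski}. The union of a planar Peano continuum with its bounded complementary domains is an absolute retract, and each point of such a domain is surrounded by a simple closed curve in the continuum. Take an open disk $\Delta$ centered at $x$ with $X\cap\overline\Delta\subseteq U$. Applying these facts to a loop in $X\cap\Delta$ that is essential in $U$ gives a point $p\in\Delta\setminus X$. Repeating the argument in a smaller disk that misses $p$ gives a point $q\in\Delta\setminus X$ and a simple closed curve $C\subseteq X\cap\Delta$ that surrounds $q$ but not $p$.

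The function $g(z)=(z-q)/(z-p)$ has a continuous logarithm $\lambda$ off the segment $[p,q]$. Choose a continuous function $\chi$ that is $0$ near the segment and $1$ outside $\Delta$. Dividing $ge^{-\chi\lambda}$ by its modulus gives a map $h$ that equals $1$ outside $\Delta$ and has degree $\pm1$ on $C$.
\end{proof}

\subsection{Infinitely alternating loops}

Let $A$ be the quotient of $\bbz^{\bbn}$ by the subgroup of bounded sequences. This group is uncountable, and division with remainder shows that it is divisible.

Tuffley \cite{Tcells} observed that the space we denote by $E_3(S^1,S^1)$ has non-abelian fundamental group. We use this failure of commutativity at infinitely many scales. Infinite words give homology classes in the Griffiths twin cone in a similar way \cite{BZ,EF}. We detect ours with a counting quasimorphism in the sense of Brooks \cite{Brooks}.

\begin{theorem}\label{nonzero}
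If a metrizable space $X$ has at least $w\geq2$ detectable points and $n>w$, then $H_{n-w}(\exp_nX)$ surjects onto $A$.
\end{theorem}

\begin{proof}
\textit{Step 1: choices in $X$.} Let $x_1,\dots,x_w$ be distinct detectable points. For $l=w+1,\dots,n-1$ in turn, choose a closed set $D_l\not\ni x_1$, a map $h_l$, and a loop $\beta_l$ witnessing the detectability of $x_1$ in a neighborhood that misses $x_2,\dots,x_w$ and all earlier sets $D_{l'}$. The matrix $(\deg h_l\beta_{l'})$ is triangular with odd diagonal, so its determinant $d$ is nonzero. If $n=w+1$, put $d=1$.

Choose pairwise disjoint open sets $O_1,\dots,O_{n-1}$ with $x_j\in O_j$ for $j\leq w$ and $D_l\subseteq O_l$ for $l>w$. For $j\leq w$, choose a closed neighborhood $D_j\subseteq O_j$ of $x_j$. There are loops $\alpha_{j,i}$ in $D_j$, based at $x_j$ and shrinking to $x_j$ as $i\to\infty$, and maps $h_{j,i}:X\to S^1$ equal to $1$ outside $D_j$, such that
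\begin{equation}\label{dual}
\deg(h_{j,i}\alpha_{j,i'})\text{ is odd if and only if }i=i'.
\end{equation}
Indeed, choose each new loop so small that all earlier maps have degree zero on it. Then multiply the new map by suitable earlier maps to make its degrees on the earlier loops even.

\textit{Step 2: a quasimorphism.} The space $\exp_2S^1$ is a M\"obius band with boundary $\exp_1S^1$, and $\{y,z\}\mapsto yz$ is a homotopy equivalence to $S^1$. Thus $R=\exp_2S^1/\exp_1S^1$ is a projective plane. For fixed $z$, a loop $t\mapsto\{z,\gamma(t)\}$ is essential in $R$ exactly when $\gamma$ has odd degree.

Let $Y$ be the wedge of $w$ copies of $R\times R$. Then $G=\pi_1(Y)$ is the free product of the groups $\{1,a_j,b_j,c_j\}$, where $a_j$ and $b_j$ generate the two factors and $c_j=a_jb_j$. Put
\[v=a_1\cdots a_w\,b_1\cdots b_w\,c_1\cdots c_w.\]
Let $\varphi(g)$ be the number of occurrences of $v$ in the reduced word of $g$ minus the number of occurrences of $v^{-1}$. The quantity $|\varphi(gg')-\varphi(g)-\varphi(g')|$ is bounded. Indeed, the contributions of the two subwords canceled in forming $gg'$ are opposite, and only boundedly many occurrences touch the three junctions. The function $\varphi$ vanishes on words omitting one free factor. Finally, $\varphi(v^m)=m$ for all $m\in\bbz$, because the letters of $v$ are distinct and the subword $c_1b_w$ of $v^{-1}$ does not occur in a positive power of $v$.

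\textit{Step 3: a cohomology class.} Let $\cO=E_n(O_1,\dots,O_{n-1})$, an open subset of $\exp_nX$. For $S\in\cO$, write $S_j=S\cap O_j$. At most one $S_j$ has two points, and the others are singletons. Therefore
\[\Phi_i(S)=\big([h_{j,2i-1}(S_j)],[h_{j,2i}(S_j)]\big)_{j\leq w}\]
defines a map $\Phi_i:\cO\to Y\subseteq(R\times R)^w$.

Join the basepoint of $Y$ to each point by a fixed path in the wedge summand of that point, using the constant path for the basepoint. For a path $\gamma$ in $\cO$, closing up $\Phi_i\gamma$ with these paths gives $g_i(\gamma)\in G$. Define
\[\zeta(\gamma)=\big[(\varphi(g_i(\gamma)))_{i\in\bbn}\big]\in A.\]
For a singular $2$-simplex $\sigma$, we have $g_i(d_1\sigma)=g_i(d_2\sigma)g_i(d_0\sigma)$. By Step 2, $\zeta$ is a cocycle.

Let $\cO'\subseteq\cO$ be the union of the open sets $\{|S_j|=2\}$ for $j\leq n-1$ and $\{S_j\cap D_j=\emptyset\}$ for $j\leq w$. Since $w\geq2$, on each of these sets all maps $\Phi_i$ take values in a fixed proper subwedge of $Y$. Thus $\zeta$ vanishes on paths in each set. A cocycle is additive under subdivision, so $\zeta$ vanishes on all paths in $\cO'$ and defines a class in $H^1(\cO,\cO';A)$.

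For $l>w$, let $\cO_l=\{S\in\cO\mid S_l\cap D_l=\emptyset\}$. Write $S_l=\{y,z\}$, allowing $y=z$. Let $\eta_l\in H^1(\cO,\cO_l;\bbz)$ be the pullback of the generator $\iota\in H^1(S^1,1)$ under $S\mapsto h_l(y)h_l(z)$. The complement of $\cO'\cup\bigcup_l\cO_l$ in $\cO$ is the set $\mathcal K$ of configurations consisting of exactly one point from each of $D_1,\dots,D_{n-1}$. This set is closed in $\exp_nX$. By excision, the product
\[\zeta\smile\eta_{w+1}\smile\cdots\smile\eta_{n-1}\in H^{n-w}(\cO,\cO\setminus\mathcal K;A)\]
determines a class $\xi\in H^{n-w}(\exp_nX;A)$.

\textit{Step 4: evaluation.} Let $(m_i)\in\bbz^{\bbn}$. Write $v^{m_i}$ in the letters $a_j,b_j$, and replace these letters by the loops
\[t\mapsto\{x_1,\dots,x_w,\alpha_{j,2i-1}(t)\}\quad\text{and}\quad t\mapsto\{x_1,\dots,x_w,\alpha_{j,2i}(t)\},\]
respectively. This gives a loop $\omega_i$ in $E_{w+1}(O_1,\dots,O_w)$. The loops $\omega_i$ shrink to $\{x_1,\dots,x_w\}$, so their infinite concatenation $\omega$ is continuous. The formulas for $\Phi_i$ and $\zeta$ make sense on $E_{w+1}(O_1,\dots,O_w)$. By \eqref{dual} and the local contractibility of $Y$, we have $g_i(\omega)=v^{m_i}$. Hence $\zeta(\omega)=[(m_i)]$.

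Put $e=n-1-w$ and define
\[\Psi:S^1\times X^e\to\exp_nX,\qquad\Psi(t,y_{w+1},\dots,y_{n-1})=\omega(t)\cup\{y_{w+1},\dots,y_{n-1}\}.\]
The preimage of $\cO$ is the disjoint union of the sets $S^1\times\prod_lO_{\pi(l)}$, where $\pi$ runs over the permutations of $\{w+1,\dots,n-1\}$. On such a set, $\zeta$ pulls back to $\omega^*\zeta$ in the first coordinate, and $\eta_{\pi(l)}$ pulls back to $2h_{\pi(l)}^*\iota$ in the coordinate $y_l$. Their product is supported on the closed subset $S^1\times\prod_lD_{\pi(l)}$ of $S^1\times X^e$. Therefore
\[\Psi^*\xi=2^e\sum_\pi\operatorname{sgn}(\pi)\;\omega^*\zeta\times h_{\pi(w+1)}^*\iota\times\cdots\times h_{\pi(n-1)}^*\iota.\]
Its value on $[S^1]\times[\beta_{w+1}]\times\cdots\times[\beta_{n-1}]$ is $\pm2^ed\,[(m_i)]$. Since $(m_i)$ is arbitrary and $A$ is divisible, evaluation of $\xi$ maps $H_{n-w}(\exp_nX)$ onto $A$.
\end{proof}

\subsection{Consequences and examples}

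\begin{theorem}\label{exact}
Let $X$ be a one-dimensional or planar Peano continuum with exactly $w$ wild points, $0\leq w\leq\infty$, and let $n\geq3$.
\begin{enumerate}
\item The space $\exp_nX$ is simply connected if and only if $w\leq n-2$.
\item If $w\geq2$, then the first non-trivial homotopy group of $\exp_nX$ lies in degree $\max\{1,n-w\}$ and is uncountable.
\end{enumerate}
\end{theorem}

\begin{proof}
All wild points are detectable by Lemma \ref{detect}. If $w\geq n-1$, apply Theorem \ref{nonzero} to $n-1$ of them. It shows that $H_1(\exp_nX)$, and hence $\pi_1(\exp_nX)$, is uncountable. If $w\leq n-2$, then Theorem \ref{main} shows that $\exp_nX$ is $(n-\max\{w,1\}-1)$-connected, and in particular simply connected. When also $w\geq2$, we have $\pi_{n-w}(\exp_nX)\cong H_{n-w}(\exp_nX)$, which is uncountable by Theorem \ref{nonzero}.
\end{proof}

\begin{example}[Hawaiian Earrings]
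The Hawaiian earring $\bbh$ has one wild point, so $\exp_n\bbh$ is $(n-2)$-connected. If $X$ consists of two copies of $\bbh$ joined by an arc, then $\pi_{n-2}(\exp_nX)$ is uncountable for every $n\geq3$. Thus Tuffley's bound fails for a planar one-dimensional Peano continuum with the least possible number of wild points.
\end{example}

\begin{example}[Menger Compacta]
Every point of the Menger curve or the Sierpi\'nski carpet is wild. For either space, Theorem \ref{nonzero} shows that $H_q(\exp_nX)$ is uncountable for all $1\leq q\leq n-2$, which is the entire range covered by Tuffley's theorem. By Theorem \ref{dies}, every loop in $\exp_nX$ nevertheless contracts in $\exp_{n+1}X$ when $n\geq2$. In contrast, the universal Menger compacta of dimension at least two are simply connected and have no wild points. Their $n$-th finite subset spaces are $(n-1)$-connected.
\end{example}

\begin{remark}
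The hypothesis on $X$ in Theorem \ref{exact} cannot be dropped. The two-dimensional Peano continuum $\bbh\times[0,1]$ has an arc of wild points, but its $n$-th finite subset space is homotopy equivalent to $\exp_n\bbh$.
\end{remark}

Consider the bound $n+m-2$ for spaces that are both $m$-connected and locally $m$-connected. Theorem \ref{exact} shows that it fails for $m=0$, and Theorem \ref{main} establishes it for $m=1$ in the completely metrizable case. We have not addressed larger $m$.

\begin{problem}
Let $m\geq2$, and let $X$ be an $m$-connected, locally $m$-connected, completely metrizable space. Is $\exp_nX$ always $(n+m-2)$-connected?
\end{problem}

\end{document}
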